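# Inference for Volatility Functionals in Growing Dimension: the Sharp Threshold with and without Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study integrated nonlinear functionals of the spot covariance matrix of a $d$-dimensional continuous Itô semimartingale, observed $n$ times, when $d$ grows with $n$. Neither sparsity nor a factor structure is imposed on the covariance matrix. The fixed-dimensional rate $n^{-1/2}$ remains attainable if and only if $d=O(n^{2/3})$. Under microstructure noise, the rate $n^{-1/4}$ remains attainable if and only if $d=O(n^{1/3})$. With $o$ in place of $O$, these conditions characterize the fixed-dimensional linear expansion, which yields a feasible central limit theorem. The estimator combines pre-averaging, a sixth-order bias correction and extrapolation in the window length. The lower bound hides Brownian bridges in random directions inside a martingale volatility.

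## 1. Introduction

The subject of this paper is the number of assets that high-frequency inference can accommodate. The target is
$$S(g)=\int_0^1 g(c_t)\,dt, \tag{1.1}$$
where $c_t$ is the $d\times d$ spot covariance matrix and $g$ is smooth in operator norm. Betas, idiosyncratic variances, precision matrix entries and separated eigenvalues are all of this form.

For fixed $d$, efficient estimation is due to Jacod and Rosenbaum [10]; see also [16, 19]. R. Y. Chen [4] treated noisy data by inserting pre-averaged spot estimates into $g$ and removing the bias that a Taylor expansion exposes. The applications, however, often involve large panels [1]. Results in growing dimension rest on sparsity or factor structure [2, 3, 11], or concern the linear quantity $\int c_t\,dt$ [23]. For a constant covariance matrix, Koltchinskii [12] showed that sufficiently smooth functionals can be estimated efficiently when $d\le n^{1-\epsilon}$. To my knowledge, the admissible dimension under stochastic volatility has remained open, with or without noise.

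We settle this question by developing the scheme of [4]. The answer is:

| data | rate | rate attainable iff | linear expansion attainable iff |
|---|---|---|---|
| without noise | $n^{-1/2}$ | $d=O(n^{2/3})$ | $d=o(n^{2/3})$ |
| with noise | $n^{-1/4}$ | $d=O(n^{1/3})$ | $d=o(n^{1/3})$ |

Sufficiency holds for every $g$ with seven bounded derivatives. Necessity already holds for the idiosyncratic variance
$$g_0(c)=1/(c^{-1})_{11}. \tag{1.2}$$
Four obstacles have to be overcome.

- *Nonlinearity.* A second-order correction is insufficient. Take $c=I$, no noise, and a spot estimate $\hat c$ from $k$ returns. Then $kg_0(\hat c)\sim\chi^2_{k-d+1}$. The correction of [10] multiplies $g_0(\hat c)$ by $1+(d-1)/k$, leaving the bias $-(d-1)^2/k^2$. Since $k=o(n^{1/2})$ there, this forces $d=o(n^{1/4})$. We expand to sixth order and estimate each factor on a separate subsample, a device from [13, 20].
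- *Moving volatility.* A window containing $d$ returns incurs a smoothing bias of order $d/n$. If only the $1/2$-Hölder regularity of $c$ is used, $d\asymp n^{1/2}$ is a true barrier (Proposition 1). The semimartingale structure lets us pass it by extrapolation, in the spirit of the jackknife of [16].
- *Leverage.* When prices and volatility share shocks, subsamples are dependent. Symmetrizing over the subsamples reduces the effect to a term that martingale arguments control.
- *Necessity.* Lower bounds usually add bumps that vanish at the end of a short interval, which a martingale cannot do. But the component of a planar Brownian motion perpendicular to its own endpoint is a Brownian bridge. We hide such bridges in high dimension.

## 2. Setting

### 2.1 Model

Let $(\mathcal G_t)_{t\le1}$ be a filtration carrying an $r$-dimensional Brownian motion $B$, and put $\mathcal G=\mathcal G_1$. Let $W$ be a $d$-dimensional Brownian motion independent of $\mathcal G$. The efficient price is
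$$X_t=X_0+\int_0^tb_s\,ds+\int_0^tv_s\,dB_s+\int_0^t\sigma_s\,dW_s,\qquad c=vv^T+\sigma\sigma^T,$$
with $(\mathcal G_t)$-adapted coefficients. Appendix A states the assumptions. In words:

- $c$ is a continuous Itô semimartingale whose size and increments are bounded in operator norm, uniformly in $d$;
- leverage acts through the $r$ common shocks $B$, and $r$ is bounded (compare [23]);
- the noise is i.i.d. and sub-Gaussian, with unknown cross-sectional dependence.

A single constant $L$ controls all bounds. The dimension, the model and $g$ may depend on $n$.

### 2.2 Observations

We observe $Y_j=X_{j/n}+\varepsilon_j$ for $0\le j\le n$, and group the returns into $N$ blocks of length $l$. There are two schemes.

- *Clean:* $\varepsilon=0$, $l=1$ and $N=n$.
- *Noisy:* $l=\lfloor\sqrt n\rfloor$ and $N=\lfloor n/l\rfloor\asymp\sqrt n$.

In both schemes the target rate is $N^{-1/2}$ and the threshold is $N^{2/3}$. We take $n=Nl$, since dropping an incomplete block changes $S(g)$ by $O(1/N)$. Put $t_j=j/N$ and $u_j=c_{t_j}$.

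### 2.3 Notations

The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector, the operator norm of a matrix, and the induced norm of a multilinear form on symmetric matrices. The Frobenius norm is $\|\cdot\|_F$. We write $Dg(c)[H]=\operatorname{tr}(\nabla g(c)H)$, so $\|Dg(c)\|$ is the nuclear norm of $\nabla g(c)$. We set $E_j=E(\cdot\,|\,\mathcal G_{t_j})$.

Constants $K$ depend only on $L$ and the kernel $\varphi$ below. We write $Z=O_*(x)$ if $(E\|Z\|^q)^{1/q}\le K_qx$ for every $q$, and $Z=O_2(x)$ if this holds for $q=2$. Throughout, $N$ exceeds a constant of the same kind.

## 3. Methods

The procedure has four components:

1. pre-averaging, which gives a matrix proxy for each $u_j$;
2. a pilot and six local averages, computed from interlaced blocks;
3. a bias-corrected Taylor polynomial of $g$ around the pilot;
4. summation over time and extrapolation across two window lengths.

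### 3.1 Building blocks

In the noisy scheme, fix a nonzero Lipschitz function $\varphi$ with compact support in $(0,1)$. Take $\varphi_m$ proportional to $\varphi(m/l)$, with $\sum_{m=1}^l\varphi_m^2=l$. In the clean scheme take $\varphi_1=1$. Following [9, 4], define
$$z_j=\sqrt N\sum_{m=1}^l\varphi_m(Y_{jl+m}-Y_{jl+m-1}),\qquad y_j=z_jz_j^T-\tau\hat\gamma,\qquad 0\le j<N,$$
where
$$\tau=N\sum_{m=1}^{l-1}(\varphi_{m+1}-\varphi_m)^2,\qquad \hat\gamma=\frac1{2n}\sum_{j=1}^n(Y_j-Y_{j-1})(Y_j-Y_{j-1})^T .$$
Thus $\tau\le K$, and $\tau=0$ in the clean scheme.

The pilot $p_i$ is the average of those $y_j$ with $j\equiv i \pmod 7$ and $|j-i|\le N^{5/6}$. For an integer $k$, let $\ell=7k$ and $i_*=N-1-\ell$. The other six residue classes give the local averages
$$\hat c_i^{\,a}=\frac1k\sum_{m=0}^{k-1}y_{i+a+7m},\qquad 1\le a\le6,\quad 0\le i\le i_*.$$

### 3.2 The estimator

Outside the domain $\mathcal U$ of Assumption A-$g$, set $g$ and its derivatives equal to zero.

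**Definition 1.** Let
$$\hat g_i=\sum_{m=0}^6\frac1{m!}\binom6m^{-1}\sum_{1\le a_1<\dots<a_m\le6}D^mg(p_i)\big[\hat c_i^{\,a_1}-p_i,\dots,\hat c_i^{\,a_m}-p_i\big]. \tag{3.1}$$
For a sequence $(U_i)$, define the time average
$$\mathbb A_k(U_i)=\frac1N\Big\{\sum_{i=0}^{i_*}U_i+\frac\ell2\,(U_0+U_{i_*})\Big\}.$$
Put $\tilde S_k=\mathbb A_k(\hat g_i)$. The estimator is
$$\hat S(g)=2\tilde S_k-\tilde S_{2k}.$$

### 3.3 Choosing the tuning parameter

We require
$$d\vee N^{1/2}\le k\le LN^{2/3}. \tag{3.2}$$
The reasons are as follows. The nonlinear terms of (3.1) inflate the variance by a relative amount $d/k$. The common shocks leave an error of order $1/k$. Extrapolation removes a smoothing bias of order $k/N$ and leaves a remainder of order $(k/N)^{3/2}$. All three effects are negligible when
$$(d\vee N^{1/2})/k\to0,\qquad k/N^{2/3}\to0. \tag{3.3}$$
Such a choice exists exactly when $d=o(N^{2/3})$.

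## 4. Asymptotics

### 4.1 Elements

Let $\gamma$ be the covariance matrix of the noise. The linear term and its asymptotic variance are
$$\Lambda_n=\frac1N\sum_{j=0}^{N-1}Dg(u_j)\big[z_jz_j^T-\tau\gamma-u_j\big],\qquad V_n=2\int_0^1\operatorname{tr}\big[\{\nabla g(c_t)(c_t+\tau\gamma)\}^2\big]\,dt.$$
In the clean scheme, $V_n$ is the efficient variance of the fixed-dimensional theory [5, 10]. In the noisy scheme, $N^{-1/2}\asymp n^{-1/4}$ is the optimal rate even for a constant scalar volatility [6].

### 4.2 The formal results

**Theorem 1.** *Under Assumptions A-$c$, A-$\varepsilon$, A-$g$ and (3.2), we have $\Lambda_n=O_2(N^{-1/2})$ and*
$$\hat S(g)-S(g)-\Lambda_n=O_2\bigg(\Big(\frac kN\Big)^{3/2}+\frac1k+\Big(\frac d{kN}\Big)^{1/2}+N^{-7/12}\bigg). \tag{4.1}$$

For the converse, take $g=g_0$ and $\mathcal S=\{c:\frac12I\le c\le\frac32I\}$, and let $L$ exceed a suitable absolute constant. Put
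$$\psi_n=(d\wedge N)^{3/8}N^{-3/4}.$$

**Theorem 2.** *Suppose $d\ge N^{1/2}$. There are an absolute constant $\kappa>0$ and a sequence of models satisfying the assumptions such that every sequence of estimators $T_n$ obeys*
$$\liminf_n P\big(|T_n-S(g_0)|\ge\kappa\psi_n\big)\ge\tfrac12, \tag{4.2}$$
$$\liminf_n P\big(|T_n-S(g_0)-\Lambda_n|\ge\kappa\psi_n\big)\ge\tfrac12. \tag{4.3}$$
*These models have no drift and no leverage, and any noise is standard Gaussian. The estimator may know the law of the model.*

Since $N^{1/2}\psi_n=\{(d\wedge N)/N^{2/3}\}^{3/8}$, the two theorems match.

**Corollary 1.** *Fix a sufficiently large $L$. In either scheme, consider estimation of every $g$ satisfying A-$g$, uniformly over the models satisfying A-$c$ and A-$\varepsilon$.*

1. *An error $O_P(N^{-1/2})$ is attainable if and only if $d=O(N^{2/3})$.*
2. *An error $\Lambda_n+o_P(N^{-1/2})$ is attainable if and only if $d=o(N^{2/3})$.*

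For sufficiency, use (3.2), enlarging $L$ if needed, or (3.3). For necessity, apply Theorem 2 along a subsequence.

The next result shows that path regularity alone cannot give this threshold.

**Proposition 1.** *Let $d\ge3$. Over deterministic paths in $\mathcal S$ with $\|c_t-c_s\|\le|t-s|^{1/2}$, for an absolute constant $\kappa>0$,*
$$\inf_{T_n}\sup_c P\Big(|T_n-S(g_0)|\ge\kappa\{(d\wedge N)/N^2\}^{1/3}\Big)\ge\tfrac14 .$$
*On this class the rate $N^{-1/2}$ therefore requires $d=O(N^{1/2})$.*

Beyond the threshold, the order $\psi_n$ is attained for quadratic functionals.

**Proposition 2.** *Under the three assumptions, let $g$ be a polynomial of degree two, let any noise be Gaussian, and let $d\le N$. Use $k=\lceil N^{1/2}d^{1/4}\rceil$, and do not set $g$ to zero outside $\mathcal U$. Then*
$$\hat S(g)-S(g)=O_2(N^{-1/2}+\psi_n).$$
*For $g(c)=(c^2)_{11}$, the set $\mathcal S$ above and $N^{2/3}\le d\le N$, the minimax rate is exactly $\psi_n$.*

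### 4.3 Confidence intervals

Estimate the variance by
$$\hat V_n=\frac2N\sum_{i=0}^{N-1}\operatorname{tr}\big[\{\nabla g(p_i)(p_i+\tau\hat\gamma)\}^2\big].$$

**Corollary 2.** *Assume the conditions of Theorem 1 and (3.3). Suppose that either*

- *(a) $r=0$ and $1/V_n=O_P(1)$; or*
- *(b) $(\mathcal G_t)$ and $B$ do not depend on $n$, and $V_n\to V$ in probability with $V>0$ almost surely.*

*Then*
$$(N/\hat V_n)^{1/2}\{\hat S(g)-S(g)\}\xrightarrow{\mathcal L}\mathcal N(0,1).$$

## 5. Applications

### 5.1 Regression with many controls

Suppose the spectrum of $c_t$ is bounded away from zero. Matrix inversion then has dimension-free derivative bounds. Hence A-$g$ holds for the beta $-(c^{-1})_{12}/(c^{-1})_{11}$, for partial correlations, and for $g_0$. The integrated betas and residual variances studied in [17, 18] thus admit confidence intervals with $o(n^{2/3})$ controls, or $o(n^{1/3})$ under noise. The coefficients may be dense and time-varying.

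### 5.2 Principal component analysis

Suppose one eigenvalue stays a fixed distance from the others. This eigenvalue and the entries of its eigenprojection are bounded analytic functions of complex perturbations in an operator-norm ball of fixed radius. Cauchy's estimates give A-$g$. The realized eigenvalues of [1] are therefore covered in the same range of dimensions.

### 5.3 Portfolio risk

Apart from the set $\mathcal U$, the estimator is equivariant under linear changes of coordinates. It is therefore enough that the assumptions hold for $\Sigma^{-1/2}Y$, for some deterministic positive definite $\Sigma$. This permits diverging eigenvalues. For example, the minimum-variance risk $1/(\mathbf 1^Tc^{-1}\mathbf 1)$ becomes a multiple of $g_0$ after this change and a rotation.

## 6. Discussions

### 6.1 Scope of the model

Unlike [4, 10], we do not allow jumps. The noise is serially independent with a time-invariant law, and the number of leverage shocks is bounded. Under noise, the estimator has the optimal rate, but we do not claim the optimal variance.

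### 6.2 Scope of the threshold

The threshold concerns the whole class of functionals and models. Linear functionals need no restriction on $d$. The least favourable volatility changes the directions of its shocks rapidly, so assuming persistent directions might permit larger dimensions. Above the threshold we have determined the exact rate only in the quadratic case of Proposition 2.

## Appendix A. Assumptions

**Assumption A-$c$.** We have $r\le L$. The process $c$ takes values in a set $\mathcal S$ of positive semidefinite matrices of norm at most $L$, and
$$c_t=c_0+\int_0^t\tilde b_s\,ds+\sum_{a=1}^r\int_0^t\eta^a_s\,dB^a_s+M_t .$$
Here $M$ is a continuous $(\mathcal G_t)$-martingale orthogonal to $B$. The adapted processes $b,v,\tilde b,\eta^a$ are bounded in norm by $L$. For $U\in\{c,b,v,\eta^1,\dots,\eta^r\}$ and $q\ge2$,
$$(E\|U_t-U_s\|^q)^{1/q}\le Lq\,|t-s|^{1/2}.$$

A matrix martingale satisfies such an increment bound if its Frobenius quadratic variation has bounded density, by Burkholder's inequality. It also does so under the Wishart-type scaling in which $d\langle x^TMx\rangle_t/dt=O(1/d)$ uniformly over unit vectors $x$, by a net argument.

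**Assumption A-$\varepsilon$.** In the noisy scheme, the $\varepsilon_j$ are i.i.d., centred and independent of $(\mathcal G,W)$. They satisfy $Ee^{x^T\varepsilon_j}\le e^{L\|x\|^2}$ for all $x\in\mathbb R^d$.

**Assumption A-$g$.** Let $\mathcal U$ be the set of symmetric matrices at distance less than $1/L$ from $\mathcal S$. Then $g\in C^7(\mathcal U)$, and $\|D^mg\|\le L$ on $\mathcal U$ for $0\le m\le7$.

## Appendix B. Derivation

### B.1 Preliminaries

In B.1–B.5, put $h=\ell/N$ and $\delta=N^{-1/12}$. Under (3.2), $\sqrt h\le K\delta$.

**I.** Burkholder's inequality has dimension-free constants in Euclidean spaces [21]. Thus a sum of $m$ martingale differences, each $O_*(x)$ in Euclidean or Frobenius norm, is $O_*(x\sqrt m)$. The analogous bound holds for stochastic integrals.

**II.** Let $x_1,\dots,x_m\in\mathbb R^d$ be independent, centred and sub-Gaussian with a common constant. If $m\ge d$ and $|\omega_j|\le2$ are deterministic, then
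$$\frac1m\sum_j\omega_j(x_jx_j^T-Ex_jx_j^T)=O_*\big(\sqrt{d/m}\big).$$
This follows from Bernstein's inequality and a union bound over a $1/4$-net of the sphere, as in [22, Theorem 4.6.1].

**III.** In the proof of Theorem 1, each Taylor expansion involves points at distance $O_*(\delta)$ from some $u_i\in\mathcal S$. By Markov's inequality, they lie in the ball of radius $1/L$ around $u_i$ except with probability $O(N^{-A})$, for every $A$. All terms are $O_*(1)$. The exceptional event therefore contributes $O_*(N^{-10})$, and we omit it.

**IV.** The following lemma handles overlapping windows.

**Lemma 1.** *Let $U_i=O_2(x)$.*

1. *If the $U_i$ in each residue class modulo $\ell$ are orthogonal, then $\mathbb A_k(U_i)=O_2(x\sqrt h)$.*
2. *If $U_i$ is $\mathcal G_{t_{i+\ell}}$-measurable and $E_iU_i=O_2(x')$, then $\mathbb A_k(U_i)=O_2(x\sqrt h+x')$.*

*Proof.* Each of the $\ell$ classes sums to $O_2(x\sqrt{N/\ell})$. The two extra end weights contribute $O_2(xh)$ to the average. This proves part 1. For part 2, apply part 1 to $U_i-E_iU_i$. ∎

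### B.2 Properties of the proxies

Let $\varphi_n$ be the step function equal to $\varphi_m$ on the $m$-th sampling interval of each block. In this subsection, integrals run over $[t_j,t_{j+1}]$, so $N\int\varphi_n^2=1$. Write
$$z_j=\mu_j+x_j,\qquad \mu_j=\sqrt N\int\varphi_n\,(b\,ds+v\,dB).$$
Given $\mathcal G$, the $x_j$ are independent, centred and uniformly sub-Gaussian, with covariance
$$\Sigma_j=N\int\varphi_n^2\,(c-vv^T)\,ds+\tau\gamma.$$
In the noisy scheme, independence uses $\varphi_1=\varphi_l=0$. Define
$$\xi_j=z_jz_j^T-E(z_jz_j^T|\mathcal G),\qquad \zeta_j=E(z_jz_j^T|\mathcal G)-\tau\gamma-u_j,$$
$$\bar B_j=\sqrt N\int\varphi_n\,dB,\qquad \zeta_j^\circ=v_{t_j}(\bar B_j\bar B_j^T-I_r)v_{t_j}^T .$$

**Lemma 2.**

1. *Given $\mathcal G$, the $\xi_j$ are independent and centred. For each $\mathcal G$-measurable linear form $F$,*
$$E(|F[\xi_j]|^q\,|\,\mathcal G)\le K_q\|F\|^q(1+\|\mu_j\|)^q,$$
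*and $\mu_j=O_*(1)$. An average of $m\ge d$ of the $\xi_j$, with weights as in II, is $O_*(\sqrt{d/m})$.*
2. *We have $\zeta_j=\zeta_j^\circ+O_*(N^{-1/2})$ and $E_j\zeta_j=O_*(1/N)$. A sum of $m$ of the $\zeta_j$, or of the $\zeta_j^\circ$, is $O_*(\sqrt m)$.*
3. *For each $\mathcal G_{t_j}$-measurable bilinear form $F$ with $\|F\|\le L$,*
$$E_jF[u_{j+1}-u_j,\zeta_j^\circ]=O_*(1/N).$$
4. *We have $\tau(\hat\gamma-\gamma)=O_*(\sqrt d/N)$.*

*Proof.* (1) We have $\xi_j=(x_jx_j^T-\Sigma_j)+x_j\mu_j^T+\mu_jx_j^T$. The spectral theorem gives $F[H]=\sum_a\lambda_af_a^THf_a$, with unit vectors $f_a$ and $\sum|\lambda_a|=\|F\|$. Minkowski's inequality proves the moment bound. For the average, apply II to the first term of $\xi_j$. Apply I to the other two terms, whose Frobenius norms are $O_*(\sqrt d)$.

(2) By definition,
$$\zeta_j=\mu_j\mu_j^T-N\int\varphi_n^2vv^T ds+N\int\varphi_n^2(c-u_j)\,ds .$$
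Since $\mu_j=v_{t_j}\bar B_j+O_*(N^{-1/2})$, the first claim follows.

The drift part of $\mu_j$ is $O(N^{-1/2})$, and it differs from a $\mathcal G_{t_j}$-measurable vector by $O_*(1/N)$. Itô's isometry and $\|E_j(c_s-u_j)\|\le L/N$ therefore give the second claim.

The $\zeta_j^\circ$ are martingale differences of Frobenius norm $O_*(1)$. So I gives the last claim, because $mN^{-1/2}\le\sqrt m$.

(3) The matrix $\zeta_j^\circ$ is a sum of $r^2$ bounded $\mathcal G_{t_j}$-measurable matrices, each multiplied by an entry $Z$ of $\bar B_j\bar B_j^T-I_r$. By Itô's formula, $Z=\int H\cdot dB$ with $H_s=O_*(\sqrt N)$ and $E_jH_s=0$. Since $M$ is orthogonal to $B$,
$$E_j[Z(u_{j+1}-u_j)]=E_j\Big[Z\int\tilde b\,ds\Big]+\sum_aE_j\int H_s^a(\eta_s^a-\eta^a_{t_j})\,ds=O_*(1/N).$$

(4) Only the noisy scheme matters. Apply II separately to the even and odd noise increments. Their contribution to $\hat\gamma$ is $\gamma+O_*(\sqrt{d/n})$. The increments of $X$ contribute $O_*(d/n)$, as one sees from the trace. The cross term is $O_*(\sqrt{d/n})$ by Cauchy–Schwarz. Finally, $n\asymp N^2$. ∎

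Lemma 2 and (3.2) imply
$$p_i-u_i=O_*(\delta),\qquad \hat c_i^{\,a}-p_i=O_*(\rho),\qquad \rho:=\delta+\sqrt{d/k}\le2. \tag{B.1}$$

### B.3 Structure

Replacing $\hat\gamma$ by $\gamma$ shifts every pilot by $O_*(\sqrt d/N)$ and leaves every $\hat c_i^{\,a}-p_i$ unchanged. By A-$g$ and (B.1), it changes $\hat g_i$ by $O_*(\sqrt d/N)$, which is within the bound (4.1). We may therefore assume
$$y_j=u_j+\zeta_j+\xi_j .$$

Let $\pi_m=1/(6k)$ if $0<m<\ell$ and $7\nmid m$, and let $\pi_m=0$ otherwise. These weights sum to one and are symmetric about $\ell/2$. Write $\bar u_i=\sum_m\pi_mu_{i+m}$, and define $\bar\zeta_i$ and $\bar\zeta_i^\circ$ likewise. Let $\mathcal H_i$ be generated by $\mathcal G$ and all $z_j$ with $j\equiv i\pmod7$. Then
$$\hat g_i=\sum_m\pi_m\big\{g(u_{i+m})+Dg(u_{i+m})[\xi_{i+m}+\zeta_{i+m}]\big\}+R_i^1+R_i^2+R_i^3-J_i, \tag{B.2}$$
where
$$\begin{aligned}
R_i^1&=E(\hat g_i|\mathcal H_i)-g(\bar u_i)-Dg(\bar u_i)[\bar\zeta_i],\\
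R_i^2&=\hat g_i-E(\hat g_i|\mathcal H_i)-\sum_m\pi_mDg(u_{i+m})[\xi_{i+m}],\\
R_i^3&=\sum_m\pi_m\{Dg(\bar u_i)-Dg(u_{i+m})\}[\zeta_{i+m}],\\
J_i&=\sum_m\pi_mg(u_{i+m})-g(\bar u_i).
\end{aligned}$$

### B.4 Asymptotic negligibility

**Lemma 3.** *We have $R_i^1=O_*(k^{-1}+\delta^7)$ and $\mathbb A_k(R_i^2)=O_2(\rho N^{-1/2})$.*

*Proof.* Given $\mathcal H_i$, the pilot is fixed. The six matrices $\hat c_i^{\,a}$ are independent, with means $\theta^a=E(\hat c_i^{\,a}|\mathcal G)$. Hence $E(\hat g_i|\mathcal H_i)$ is (3.1) with $\theta^a$ in place of $\hat c_i^{\,a}$.

The mean of the $\theta^a$ is $\bar\theta=\bar u_i+\bar\zeta_i$. By Lemma 2 and A-$c$,
$$\theta^a-\bar\theta=O_*(k^{-1/2}),\qquad \bar\theta-p_i=O_*(\delta).$$
Expand (3.1) in the differences $\theta^a-\bar\theta$. The linear terms cancel by symmetry, because these differences sum to zero. Consequently,
$$E(\hat g_i|\mathcal H_i)=\sum_{m=0}^6\frac1{m!}D^mg(p_i)[\bar\theta-p_i,\dots,\bar\theta-p_i]+O_*(1/k)=g(\bar\theta)+O_*(\delta^7+1/k).$$
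Expanding $g(\bar\theta)$ around $\bar u_i$ proves the first claim.

For the second, consider a term $F[Z^1,\dots,Z^m]$ of (3.1) with $m\ge2$. Put $\bar Z^a=E(Z^a|\mathcal H_i)$. The conditionally centred term equals
$$\sum_{a=1}^mF[Z^1,\dots,Z^{a-1},Z^a-\bar Z^a,\bar Z^{a+1},\dots,\bar Z^m].$$
In each summand, condition also on the other subsamples. What remains is a linear form of norm $O_*(\rho)$, applied to an average of $k$ independent $\xi_j$. By Lemma 2(1), the summand is $O_2(\rho k^{-1/2})$.

The terms with $m=1$ contribute $\sum_{m'}\pi_{m'}\{Dg(p_i)-Dg(u_{i+m'})\}[\xi_{i+m'}]$ to $R_i^2$. This is $O_2(\delta k^{-1/2})$. Thus $R_i^2=O_2(\rho k^{-1/2})$.

Within a residue class modulo $\ell$, the field $\mathcal H_i$ is the same and the windows are disjoint. The $R_i^2$ in that class are therefore conditionally independent and centred. Lemma 1 and $h/k=7/N$ finish the proof. ∎

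Put $\Delta_j=u_{j+1}-u_j$ and $\Pi_m=\sum_{m'>m}\pi_{m'}$. Then
$$\bar u_i-u_i=\sum_{m=0}^{\ell-1}\Pi_m\Delta_{i+m},\qquad \|E_j\Delta_j\|\le L/N. \tag{B.3}$$

**Lemma 4.** *We have $\mathbb A_k(R_i^3)=O_2(\sqrt{h/N})$.*

*Proof.* Replacing $\zeta$ by $\zeta^\circ$ costs $O_*(\sqrt{h/N})$. Expanding $Dg(\bar u_i)$ around $u_i$ costs $O_*(hk^{-1/2})$, which has the same order. We are left with
$$D^2g(u_i)[\bar u_i-u_i,\bar\zeta_i^\circ]-\sum_m\pi_m\{Dg(u_{i+m})-Dg(u_i)\}[\zeta^\circ_{i+m}].$$
Both terms are $O_2(\sqrt{h/k})=O_2(N^{-1/2})$. The second is a martingale sum and has $E_i$-mean zero.

In the first term, insert (B.3). For each $\Delta_{i+m}$, split $\bar\zeta_i^\circ$ into the indices before, at and after $i+m$. Their contributions to the $E_i$-mean are:

- $O_*(N^{-1}k^{-1/2})$ for the earlier indices, by (B.3) and Lemma 2(2);
- $O_*(\pi_m/N)$ for the index $i+m$, by Lemma 2(3);
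- zero for the later indices.

Summing over $m$ gives $O_*(hk^{-1/2}+1/N)=O_*(\sqrt{h/N})$. Now apply Lemma 1(2). ∎

The next lemma is the source of the exponent $2/3$. It requires no continuity of the volatility of volatility.

**Lemma 5.** *Let $q_j=D^2g(u_j)[\Delta_j,\Delta_j]$ and $Q=\sum_{j<N}q_j$. Then*
$$\mathbb A_k(J_i)=\frac h{12}\,Q+O_2(h^{3/2}).$$

*Proof.* Put $F=D^2g(u_i)$. In the expansion of $J_i$ around $u_i$, the constant and linear terms cancel, so
$$2J_i=\sum_m\pi_mF[u_{i+m}-u_i,u_{i+m}-u_i]-F[\bar u_i-u_i,\bar u_i-u_i]+O_*(h^{3/2}).$$
Each argument of $F$ has the form $Z=\sum_{m<\ell}s_m\Delta_{i+m}$, with nonincreasing coefficients $s_m\in[0,1]$. By summation by parts, each partial sum of $Z$ is $O_*(\sqrt h)$.

Write the off-diagonal part of $F[Z,Z]$ as twice the sum over $m$ of $F[\sum_{m'<m}s_{m'}\Delta_{i+m'},\,s_m\Delta_{i+m}]$. By (B.3), its $E_i$-mean is $O_*(h^{3/2})$. In the diagonal part, replacing $F$ by $D^2g(u_{i+m})$ also costs $O_*(h^{3/2})$. It follows that
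$$U_i:=J_i-\frac12\sum_{m=0}^{\ell-1}\Pi_m(1-\Pi_m)\,q_{i+m}$$
satisfies $U_i=O_*(h)$ and $E_iU_i=O_*(h^{3/2})$. By Lemma 1(2), $\mathbb A_k(U_i)=O_2(h^{3/2})$.

In $\mathbb A_k(J_i-U_i)$, all but $O(\ell)$ of the $q_j$ receive the weight
$$\frac1{2N}\sum_m\Pi_m(1-\Pi_m)=\frac h{12}+O(1/N),$$
since $\Pi_m=1-m/\ell+O(1/\ell)$. The others receive weights $O(h)$. As $q_j=O_*(1/N)$, the resulting error is $O_*(h^2+1/N)=O_*(h^{3/2})$. ∎

*Proof of Theorem 1.* Apply $\mathbb A_k$ to the first sum in (B.2). The result is
$$\frac1N\sum_{j=0}^{N-1}\omega_j\big\{g(u_j)+Dg(u_j)[\xi_j+\zeta_j]\big\},$$
where $0\le\omega_j\le2$, and $\omega_j=1$ except at the first and last $\ell$ indices. At the left end,
$$\sum_{j<\ell}(\omega_j-1)=\frac\ell2-\sum_mm\pi_m=0,$$
and the same holds at the right end. Since $g(u_j)$ varies by $O_*(\sqrt h)$ over each end, removing the weights from $g(u_j)$ costs $O_*(h^{3/2})$.

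By Lemma 2, a boundedly weighted sum of $m$ of the variables $Dg(u_j)[\xi_j+\zeta_j]$ is $O_2(\sqrt m)$. Thus $\Lambda_n=O_2(N^{-1/2})$, and removing the weights from the linear term costs $O_2(\sqrt{h/N})$.

Each integral $\int_{t_j}^{t_{j+1}}\{g(c_s)-g(u_j)\}\,ds$ is $O_*(N^{-3/2})$ and has $E_j$-mean $O_*(N^{-2})$. Hence
$$\frac1N\sum_jg(u_j)=S(g)+O_2(1/N). \tag{B.4}$$
Together with Lemmas 3–5, this gives
$$\tilde S_k=S(g)+\Lambda_n-\frac{7k}{12N}\,Q+\text{a remainder bounded as in (4.1)}.$$
The same holds with $2k$ in place of $k$. Since $Q$ does not depend on $k$, it cancels in $2\tilde S_k-\tilde S_{2k}$. ∎

*Proof of the upper bound in Proposition 2.* For quadratic $g$, the derivative of (3.1) with respect to $p_i$ vanishes. We may therefore take $p_i=u_i$ in the analysis.

Replacing $\hat\gamma$ by $\gamma$ changes $\tilde S_k$ by $O_*(\sqrt d/N)$. Indeed, $Dg$ is affine, and $N^{-1}\sum\omega_jy_j=O_*(1)$ when $d\le N$. All second-order Taylor expansions are exact. The only remaining use of $d\le k$ was to bound $D^2g[\bar\xi^a,\bar\xi^{a'}]$ in Lemma 3, where $\bar\xi^a=\hat c_i^{\,a}-\theta^a$.

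For Gaussian $x_j$,
$$\operatorname{Var}(\operatorname{tr}A\xi_j\,|\,\mathcal G)\le K\|A\|_F^2(1+\|\mu_j\|^2).$$
So the conditional covariance operator of $\bar\xi^a$, for the Frobenius inner product, has norm $O_*(1/k)$. Let $\Gamma$ be a standard Gaussian symmetric matrix. The squared Hilbert–Schmidt norm of $D^2g$ is
$$E\|D^2g[\Gamma,\cdot]\|_F^2\le L^2E\|\Gamma\|^2\le Kd.$$
Conditional independence gives $D^2g[\bar\xi^a,\bar\xi^{a'}]=O_2(\sqrt d/k)$ for $a\ne a'$. The total error is therefore
$$O_2\big(N^{-1/2}+(k/N)^{3/2}+(d/(kN))^{1/2}\big)=O_2(N^{-1/2}+\psi_n).\qquad∎$$

### B.5 Convergence in law

*Proof of Corollary 2.* The gradient $\nabla g$ is bounded and locally Lipschitz in nuclear norm. So (B.1) and Lemma 2(4) give $\hat V_n-V_n=O_*(\delta)$. By Theorem 1 and Lemma 2(2),
$$\sqrt N\{\hat S(g)-S(g)\}=\sum_j\chi_j+o_P(1),\qquad \chi_j=N^{-1/2}Dg(u_j)[\xi_j+\zeta_j^\circ].$$
Let $\mathcal F_j$ be generated by $\mathcal G_{t_j}$ and by $W$ and the noise up to time $t_j$. The $\chi_j$ are martingale differences, with $E(|\chi_j|^q|\mathcal F_j)\le K_qN^{-q/2}$.

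Write $A=\nabla g(u_j)$. In unit directions, the third and fourth cumulants of the pre-averaged noise are $O(l^{-1/2})$. Since $A$ has bounded nuclear norm,
$$\operatorname{Var}(\operatorname{tr}A\xi_j|\mathcal G)=2\operatorname{tr}[(A\Sigma_j)^2]+4\mu_j^TA\Sigma_jA\mu_j+O_*(N^{-1/2}).$$
Also, $E_j(\operatorname{tr}A\zeta_j^\circ)^2=2\operatorname{tr}[(Av_{t_j}v_{t_j}^T)^2]$. Taking conditional expectations and adding gives
$$\sum_jE(\chi_j^2|\mathcal F_j)=V_n+o_P(1).$$

In case (a), the $\chi_j$ are independent given $\mathcal G$, and their conditional variances sum to $V_n+o_P(1)$. The conditional Lyapunov theorem proves the claim.

In case (b), we follow the argument of Jacod [8]. Fix $s\in\mathbb R$, and put
$$\phi_j=E(e^{\mathrm is\chi_j}|\mathcal F_j),\qquad \mathcal E_m=\prod_{j<m}e^{\mathrm is\chi_j}/\phi_j.$$
Then $\mathcal E$ is a bounded martingale, $\mathcal E_{j+1}-\mathcal E_j=\mathcal E_j\{\mathrm is\chi_j+O_2(1/N)\}$, and $\prod_j\phi_j\to e^{-s^2V/2}$ in probability.

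For bounded $\mathcal G$-measurable $Z$, decompose $Z_t=E(Z|\mathcal G_t)$ as $\int_0^tH\cdot dB$ plus a martingale orthogonal to $B$. The increment $Z_{t_{j+1}}-Z_{t_j}$ is conditionally orthogonal to $\xi_j$. The entries of $\zeta_j^\circ$ are stochastic integrals against $B$, and they are conditionally orthogonal to $B_{t_{j+1}}-B_{t_j}$. Thus, for every predictable step process $H^N$ on the grid $(t_j)$,
$$\sum_jE\big|E\big(\chi_j(Z_{t_{j+1}}-Z_{t_j})\,|\,\mathcal F_j\big)\big|\le K\Big(E\int_0^1\|H-H^N\|^2dt\Big)^{1/2}.$$
The right side can be made to tend to zero, so $E(Z\mathcal E_N)\to EZ$. Replacing $Z$ by $Ze^{-s^2V/2}$ gives
$$E\big(Ze^{\mathrm is\sum\chi_j}\big)\to E\big(Ze^{-s^2V/2}\big).$$
This is $\mathcal G$-stable convergence to a mixed normal law with variance $V$. Studentizing completes the proof. ∎

### B.6 Lower bounds

Take $X_0=0$, $b=0$, $r=0$ and, in the noisy scheme, $\varepsilon_j\sim\mathcal N(0,I_d)$. Let
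$$c_t=\begin{pmatrix}1&a_t^T\\a_t&I_{d-1}\end{pmatrix},\qquad \|a_t\|\le\tfrac12 .$$
Then $c_t\in\mathcal S$, $\|c_t-c_s\|=\|a_t-a_s\|$, and
$$g_0(c_t)=1-\|a_t\|^2,\qquad \nabla g_0(c_t)=\binom1{-a_t}\binom1{-a_t}^{T},\qquad (c_t^2)_{11}=1+\|a_t\|^2. \tag{B.5}$$

From now on, $h=m/n$ denotes a cell length, with $m$ an integer and $Nh\ge1$. Divide $[0,1]$ into $\lfloor1/h\rfloor$ cells of length $h$ and a remainder, on which $a$ will be constant.

The *record* of a cell $[s,s+h]$ consists of $X_{s+h}-X_s$ and the variables $Y_j-X_s$ at interior sampling times. The remainder has a record defined in the same way. Given $c$, the records are independent. Together with the independent noise at the cell boundaries, they determine the data. It suffices to prove the lower bounds for estimators that see all of these variables.

The following computation is a time-varying version of the one for dense alternatives in regression [7, 14, 15].

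**Lemma 6.** *Let $\mathsf E\subset\mathbb R^{d-1}$ be a subspace with $\dim\mathsf E^\perp\ge d/2$. On one cell, let $a_t=a_t^\circ+\beta(t)w$, where:*

- *$a^\circ$ is deterministic, takes values in $\mathsf E$, and has $\|a_t^\circ\|\le1/4$;*
- *$\beta$ is deterministic and real, with $|\beta|\le\alpha\sqrt h\le1/4$;*
- *$w$ is uniform on the unit sphere of $\mathsf E^\perp$.*

*Let $P_\beta$ be the law of the record, averaged over $w$. There is an absolute constant $K$ such that*
$$\chi^2(P_\beta,P_0)\le K\alpha^4N^2h^4/d\qquad\text{whenever }\ \alpha^2Nh^2\le\sqrt d/K.$$

*Proof.* Each coordinate of the record is $\int f\,dX^e$ plus noise, where $f$ is a deterministic $\mathbb R^m$-valued function. The noise covariance $\Gamma_0$ is zero or $\operatorname{diag}(0,1,\dots,1)$. Put
$$\Sigma=\int ff^Tdt+\Gamma_0,\qquad \nu=\operatorname{tr}\Big(\Sigma^{-1}\int ff^Tdt\Big).$$
In the clean scheme, $\nu=m=Nh$.

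In the noisy scheme, subtract from each interior observation its linear interpolation based on $X_{s+h}-X_s$. This leaves $\nu$ and $\Gamma_0$ unchanged. It turns the interior signal into a discrete Brownian bridge, whose covariance eigenvalues are
$$\{4n\sin^2(\pi j/2m)\}^{-1}\le m^2/(4nj^2),\qquad 1\le j<m.$$
Hence $\nu\le1+\sum_j\min\{1,m^2/(4nj^2)\}\le1+m/\sqrt n$. In both schemes, $\nu\le KNh$.

Rotate coordinates to split the record into two parts. The first consists of the first asset and the coordinates in $\mathsf E$. Its covariance does not depend on $(\beta,w)$ and is at least $\frac12I\otimes\Sigma$. The second consists of the coordinates in $\mathsf E^\perp$, and has covariance $I\otimes\Sigma$. The only cross-covariances are $w_e\int\beta ff^Tdt$, between the first asset and coordinate $e$ of $\mathsf E^\perp$.

The operator $T:x\mapsto\Sigma^{-1/2}\int fx\,dt$ on $L^2$ has norm at most one and squared Hilbert–Schmidt norm $\nu$. Moreover, $\Sigma^{-1/2}(\int\beta ff^Tdt)\Sigma^{-1/2}=T\beta T^*$. After whitening both parts, the covariance is therefore $I+C_w$, with
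$$C_w=\begin{pmatrix}0&w^T\otimes R\\w\otimes R^T&0\end{pmatrix},\qquad \|R\|^2\le2\alpha^2h\le\tfrac18,\qquad H:=\|R\|_F^2\le2\alpha^2h\nu .$$

Let $w'$ be an independent copy of $w$, and put $\varrho=w^Tw'$. Gaussian integration of the product of two likelihood ratios gives
$$1+\chi^2(P_\beta,P_0)=E\det(I-C_wC_{w'})^{-1/2}=E\det(I-\varrho RR^T)^{-1}\le Ee^{\varrho H+\varrho^2H_2},$$
where $H_2=\operatorname{tr}[(RR^T)^2]\le H\wedge H^2$.

The variable $\sqrt d\,\varrho$ is centred and sub-Gaussian with an absolute constant, and $H\le\sqrt d$. Using $e^x\le1+x+x^2e^{|x|}$, we obtain
$$\chi^2(P_\beta,P_0)\le H^2E\varrho^2+4H^2E\big(\varrho^2e^{2|\varrho|H}\big)\le KH^2/d.\qquad∎$$

*Proof of Theorem 2.* Let $h$ be $(d\wedge N)^{1/4}N^{-1/2}$, rounded up to a multiple of $1/n$. Then
$$h\to0,\qquad h^{-1}=o(d),\qquad Nh^2\asymp\sqrt{d\wedge N},\qquad h^{3/2}\asymp\psi_n .$$
Fix a small absolute constant $\alpha\le1/8$.

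*Step 1: the model.* Start from $a_0=0$. Suppose the unit vectors $e_1,\dots,e_{i-1}$ have been defined. At the start of cell $i$, draw a uniform orthonormal pair in their orthogonal complement. During the cell, let $a$ move by $\alpha$ times a fresh standard Brownian motion in the plane of this pair. Let $e_i$ be the direction of the total increment over the cell.

Stop the process if $\|a\|$ reaches $1/2$. It is a continuous martingale whose quadratic variation has trace density at most $2\alpha^2$. So A-$c$ holds, by Burkholder's inequality. Until Step 2, we describe the unstopped process.

Let $w_i$ be obtained from $e_i$ by a quarter turn in the oriented plane. By rotation invariance, $(e_i,w_i)$ is again a uniform pair, and it is independent of the planar Brownian motion. The component of this motion perpendicular to its endpoint is a Brownian bridge $\beta_i$, independent of the parallel component. Thus, on cell $i$,
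$$a_t=a_t^\circ+\alpha\beta_i(t)w_i,\qquad a_t^\circ\in\mathsf E_i:=\operatorname{span}(e_1,\dots,e_i).$$
Later cells use $e_i$ but not $w_i$. Therefore, given all the $e_i$ and the path $a^\circ$, the variables $\beta_i$ and $w_i$ are all independent, and $w_i$ is uniform on the unit sphere of $\mathsf E_i^\perp$.

*Step 2: side information.* Call cell $i$ *hidden* if $\sup|\beta_i|\le\sqrt h$. Reveal all the $e_i$, the path $a^\circ$, the set of hidden cells, and the bridges of the other cells. Denote this information by $\mathcal R$. The event
$$\Omega_0=\Big\{\sup_t\|a_t^\circ\|\le\tfrac14,\ \ \alpha\max_i\sup|\beta_i|\le\tfrac14\Big\}$$
belongs to $\mathcal R$. Its probability tends to one, because $\sup_t\|a_t^\circ\|^2\to2\alpha^2$ in probability. No stopping occurs on $\Omega_0$, and there (B.5) gives
$$S(g_0)=S^\circ-\alpha^2h^2\sum_{i\text{ hidden}}F_i,\qquad F_i=h^{-2}\int\beta_i^2\,dt\in[0,1], \tag{B.6}$$
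with $S^\circ$ measurable with respect to $\mathcal R$.

By Brownian scaling, the hidden $F_i$ have a fixed conditional law, with variance $v_0>0$. With probability tending to one, a fixed positive fraction of the cells is hidden.

*Step 3: the posterior law.* Condition on $\mathcal R$, within $\Omega_0$. The pairs consisting of $F_i$ and the record of cell $i$ are independent across cells. For a hidden cell, Lemma 6 shows that the law of this pair is within total variation $K\alpha^2$ of the product of the law of $F_i$ and $P_0$.

Under that product law, every $[0,1]$-valued predictor of $F_i$ has mean squared error at least $v_0$. For small $\alpha$, the expected posterior variance of $F_i$ is therefore at least $v_0/2$.

The posterior variances are independent and bounded. By Chebyshev's inequality, their sum $s_n^2$ is at least $\kappa'/h$ with probability tending to one, for an absolute $\kappa'>0$. Under the posterior, the $F_i$ remain independent and lie in $[0,1]$. The Berry–Esseen inequality gives
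$$\sup_xP\Big(\Big|\sum_{i\text{ hidden}}F_i-x\Big|\le\frac{s_n}4\ \Big|\ \mathcal R,\text{records}\Big)\le\frac14+\frac K{s_n}. \tag{B.7}$$
Together with (B.6), this proves (4.2).

*Step 4: the linear expansion.* Let $A_j=\nabla g_0(u_j)$, and let $A_j^\circ$ be the same matrix with $a^\circ$ in place of $a$. The variable
$$T^\circ=\frac1N\sum_j\operatorname{tr}\{A_j^\circ(z_jz_j^T-\tau I)\}$$
is a function of $\mathcal R$ and the data. On $\Omega_0$,
$$\operatorname{tr}(A_ju_j)=g_0(u_j),\qquad \operatorname{tr}\{(A_j-A_j^\circ)u_j\}=-\|a_{t_j}-a^\circ_{t_j}\|^2 .$$
The matrix $\mathbf 1_{\Omega_0}(A_j-A_j^\circ)$ is $\mathcal G$-measurable, with nuclear norm $O_*(\sqrt h)$. Since $r=0$, we have $\zeta_j=O_*(N^{-1/2})$. Thus (B.4) and Lemma 2(1) yield
$$S(g_0)+\Lambda_n=T^\circ-\frac1N\sum_j\|a_{t_j}-a^\circ_{t_j}\|^2+O_P\big(\sqrt{h/N}\big).$$
The Riemann sum differs from $\alpha^2\sum_i\int\beta_i^2\,dt$ by $O_P(\sqrt{h/N})$. This is $o_P(h^{3/2})$, because $Nh^2\to\infty$.

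Hence $S(g_0)+\Lambda_n$ equals a function of $\mathcal R$ and the data, minus $\alpha^2h^2\sum_{i\text{ hidden}}F_i$, up to $o_P(h^{3/2})$. Now (B.7) proves (4.3), after halving $\kappa$. ∎

By (B.5), the bound (4.2) also holds for $g(c)=(c^2)_{11}$. This completes the proof of Proposition 2.

*Proof of Proposition 1.* Take $h\asymp\{(d\wedge N)/N^2\}^{1/3}$. Compare $a\equiv0$ with the following prior. At relative position $s\in[0,1]$ in cell $i$, set
$$a=\alpha\sqrt h\,\min(s,1-s)\,w_i,$$
where the $w_i$ are independent and uniform on the unit sphere of $\mathbb R^{d-1}$. For small $\alpha$, every such path satisfies the Hölder condition. All of them give the same value of $S(g_0)$, which differs from $1$ by at least $\alpha^2h/24$.

Apply Lemma 6 with $\mathsf E=\{0\}$. The $\chi^2$-divergence between the two laws of the records is at most
$$(1+K\alpha^4N^2h^4/d)^{1/h}-1\le e^{K'\alpha^4}-1 .$$
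For small $\alpha$, the total variation distance is at most $1/2$. Le Cam's two-point argument gives the claim. ∎

## References

[1] Aït-Sahalia, Y. and Xiu, D. (2019). Principal component analysis of high-frequency data. *J. Amer. Statist. Assoc.* 114.

[2] Chen, D., Mykland, P. A. and Zhang, L. (2020). The five trolls under the bridge: principal component analysis with asynchronous and noisy high frequency data. *J. Amer. Statist. Assoc.* 115.

[3] Chen, D., Mykland, P. A. and Zhang, L. (2024). Realized regression with asynchronous and noisy high frequency and high dimensional data. *J. Econometrics* 239.

[4] Chen, R. Y. (2018). Inference for volatility functionals of multivariate Itô semimartingales observed with jump and noise. arXiv:1810.04725.

[5] Clément, E., Delattre, S. and Gloter, A. (2013). An infinite dimensional convolution theorem with applications to the efficient estimation of the integrated volatility. *Stochastic Process. Appl.* 123.

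[6] Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. *ESAIM Probab. Stat.* 5.

[7] Ingster, Yu. I., Tsybakov, A. B. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electron. J. Stat.* 4.

[8] Jacod, J. (1997). On continuous conditional Gaussian martingales and stable convergence in law. *Séminaire de Probabilités* XXXI.

[9] Jacod, J., Li, Y., Mykland, P. A., Podolskij, M. and Vetter, M. (2009). Microstructure noise in the continuous case: the pre-averaging approach. *Stochastic Process. Appl.* 119.

[10] Jacod, J. and Rosenbaum, M. (2013). Quarticity and other functionals of volatility: efficient estimation. *Ann. Statist.* 41.

[11] Kim, D. and Shin, M. (2022). High-dimensional high-frequency regression. Preprint.

[12] Koltchinskii, V. (2021). Asymptotically efficient estimation of smooth functionals of covariance operators. *J. Eur. Math. Soc.* 23.

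[13] Koltchinskii, V. and Li, M. (2023). Functional estimation in high-dimensional and infinite-dimensional models. Preprint.

[14] Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *NeurIPS* 31.

[15] Verzelen, N. and Gassiat, E. (2018). Adaptive estimation of high-dimensional signal-to-noise ratios. *Bernoulli* 24.

[16] Li, J., Liu, Y. and Xiu, D. (2019). Efficient estimation of integrated volatility functionals via multiscale jackknife. *Ann. Statist.* 47.

[17] Li, J., Todorov, V. and Tauchen, G. (2017). Adaptive estimation of continuous-time regression models using high-frequency data. *J. Econometrics* 200.

[18] Mykland, P. A. and Zhang, L. (2006). ANOVA for diffusions and Itô processes. *Ann. Statist.* 34.

[19] Mykland, P. A. and Zhang, L. (2009). Inference for continuous semimartingales observed at high frequency. *Econometrica* 77.

[20] Nemirovski, A. (2000). Topics in non-parametric statistics. *Lecture Notes in Math.* 1738. Springer.

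[21] Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22.

[22] Vershynin, R. (2018). *High-Dimensional Probability.* Cambridge University Press.

[23] Zheng, X. and Li, Y. (2011). On the estimation of integrated covariance matrices of high dimensional diffusion processes. *Ann. Statist.* 39.
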